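\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ig}{\mathrm{Ig}}
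\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Congruence ideals and Tamagawa exponents]{Congruence ideals and Tamagawa exponents of modular forms in arbitrary weight and residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\ge2$ on $\Gamma_0(N)$, where $N=N^+N^-$. The formula of Pollack and Weston says that the congruence ideal of $f$ and its $N^-$-new congruence ideal differ by the Tamagawa exponents at the primes dividing $N^-$. We prove it at every prime $p\nmid N$ at which the residual representation is absolutely irreducible, with no other assumption. We also allow $p$ to divide $N^+$ once or twice. For $p=2$ this requires a further condition, and we show that the formula is false without it. The proof gives generators for the $N^-$-new lattice in terms of local monodromy and uses no $R=\T$ theorem.
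\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
\subsubsection{Main result}
This article determines how the congruence ideal of a newform changes when one passes to a new subspace. It extends the theorem of Kim and Ota \cite[Theorem 1.1]{KO} to all weights and all residue characteristics.

Let $f=\sum a_n(f)\qq^n\in S_k(\Gamma_0(N))$ be a newform of weight $k\geq 2$, and let $p$ be any prime. Let $E$ be the completion of the Hecke field of $f$ at a prime above $p$, with integers $\cO$, uniformizer $\lambda$ and residue field $\F$. Write $\rho_f:G_\Q\to\mathrm{GL}_2(\cO)$ for the Galois representation of $f$ and $\rb_f$ for its reduction. For a prime $q\mid N$, the \emph{Tamagawa exponent} $t_f(q)$ is the largest $t$ such that $\rho_f \bmod \lambda^t$ is unramified at $q$.

Write $N=N^+N^-$ with $N^-$ square-free and prime to $N^+$. Let $\eta_f(N)$ and $\eta_f(N^+,N^-)$ be the congruence ideals of $f$ in $S_k(\Gamma_0(N))$ and in its $N^-$-new subspace (see \S\ref{subsec:eta}).

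\begin{thm}[Main Theorem]\label{thm:main}
Assume that
\begin{enumerate}
\item $p\nmid N^-$,
\item $\rb_f$ is absolutely irreducible, and
\item $p^3\nmid N$, and if $p=2$ divides $N$, then $\rb_f$ is ramified at $2$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\ord_\lambda\eta_f(N)=\ord_\lambda\eta_f(N^+,N^-)+\sum_{q\mid N^-}t_f(q).
\end{equation}
In particular, if $p\nmid N$, then \eqref{eq:main} holds whenever $\rb_f$ is absolutely irreducible.
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}
\item Pollack and Weston \cite{PW} formulated \eqref{eq:main} in weight two and square-free level, and proved it in many cases using the work of Ribet and Takahashi \cite{RT}. Kim and Ota proved it for $p\nmid N$ under four assumptions: $p\ge5$; $k\le p-1$; $\rb_f$ is absolutely irreducible over $\Q(\sqrt{(-1)^{(p-1)/2}p})$; and $\rb_f$ is ramified at each $q\mid N^-$ with $q\equiv\pm1\pmod p$. Theorem \ref{thm:main} replaces all four by condition (2).
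\item Conditions (1), (2) and the second half of (3) cannot be deleted. Counterexamples are given in \S\ref{sec:examples}.
\item We do not know whether the condition $p^3\nmid N$ is needed. Under (1) and (2) alone we obtain only the inequality $\le$ in \eqref{eq:main}.
\end{enumerate}
\end{rem}

\subsubsection{Our approach}
Let $S$ be the lattice of cusp forms with integral Fourier coefficients, localized at $\rb_f$. Let $\fn_q$ be the ideal generated by the matrix entries of the monodromy operator at $q$ in the universal deformation of $\rb_f$. We prove that the $N^-$-new part of $S$ is exactly $(\prod_{q\mid N^-}\fn_q)S$. Projecting this equality to the line spanned by $f$ gives \eqref{eq:main}.

We first prove the corresponding equality for quaternionic forms of weight two, by comparing the two types of bad reduction of Shimura curves at $q$. This is the \emph{quaternionic computation}.

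For large $k$, for $p=2$, or for $p\mid N$, multiplicity one is not available to identify $S$ with a lattice in \'etale cohomology. We therefore express the equality as the vanishing of groups $h^i$ that fit into long exact sequences. We then build $S/\lambda S$ from supersingular points and Tate modules. This is the \emph{coherent computation}.

\subsubsection{An application}
The conductor of an elliptic curve is not divisible by $p^3$ for $p\ge5$. Theorem \ref{thm:main} and the Tate parametrization therefore give the following statement. It includes additive reduction at $p$, where the congruence number can differ from the modular degree \cite{ARS}.

\begin{cor}
Let $f$ correspond to an elliptic curve $A/\Q$ with minimal discriminant $\Delta_A$. If $p\geq 5$ does not divide $N^-$ and $A[p]$ is irreducible, then $\eta_f(N)/\eta_f(N^+,N^-)$ is generated by $\prod_{q\mid N^-}\ord_q(\Delta_A)$.
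\end{cor}

\subsubsection{Related results}
B\"ockle, Khare and Manning \cite{BKM1,BKM2} and Iyengar, Khare and Manning \cite{IKM} use patching to compute Wiles defects and congruence ideals in weight two, for odd $p\nmid N$ and under the Taylor--Wiles hypothesis. They allow the primes $q\equiv\pm1\pmod p$ excluded in \cite{KO}, and in that setting the treatment of these primes is due to them. Hamidi \cite{Ham} compares new congruence numbers of semistable elliptic curves with Shimura degrees. Level lowering modulo prime powers is studied in \cite{Dum,CP}.

The quaternionic computation is an integral form of Ribet's method of switching primes \cite{Rib90,Rib91}. The use of a prime with non-scalar Frobenius goes back to Mazur's principle, and Proposition \ref{prop:pivot} is a variant of results of Helm \cite{Hel}. The coherent computation relies on the theory of modular forms modulo $p$ of Serre \cite{Ser}, Gross \cite{Gro} and Edixhoven \cite{Edi}.

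\subsection{Organization}
In \S\ref{sec:ideals} we reduce Theorem \ref{thm:main} to a structure theorem for the new lattice and state the two computations. They are carried out in \S\ref{sec:quat} and \S\ref{sec:coh} in the presence of an auxiliary level structure, which is removed in \S\ref{sec:descent}. The counterexamples are in \S\ref{sec:examples}.

\section{Congruence ideals and monodromy ideals}\label{sec:ideals}
In \S\S\ref{sec:ideals}--\ref{sec:descent}, $\rb:G_\Q\to\mathrm{GL}_2(\F)$ is absolutely irreducible and $p\nmid N^-$. Enlarging $E$ multiplies both sides of \eqref{eq:main} by the same integer, so we do it freely. A submodule of a lattice is \emph{saturated} if the quotient is torsion-free.

\subsection{Deformation rings and Hecke modules}
Let $\Sigma$ be a finite set of primes containing $p$, the primes where $\rb$ ramifies, and the primes in all levels and discriminants under consideration. Nothing below changes when $\Sigma$ is enlarged. Let $\fm$ be the maximal ideal of $\T^\Sigma=\cO[T_\ell,S_\ell:\ell\notin\Sigma]$ attached to $\rb$.

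Let $R$ be the universal ring for deformations of $\rb$ unramified outside $\Sigma$, with no local conditions, and let $\rho$ be the universal deformation, acting on $\cV=R^2$. The map $\T^\Sigma\to R$ sending $T_\ell$ and $\ell S_\ell$ to the trace and determinant of $\rho(\mathrm{Frob}_\ell)$ has dense image \cite{Car94}. Hence $R$ acts, through a reduced quotient, on the localization at $\fm$ of any Hecke-stable lattice of classical or quaternionic forms. Hecke-linear maps between subquotients of such lattices are $R$-linear.

\begin{defn}
For $\ell\neq p$, choose $\tau_\ell$ in the inertia group $I_\ell$ that maps to a generator of its quotient $\Z_p(1)$, and put $\nu_\ell=\rho(\tau_\ell)-1$. The \textbf{monodromy ideal} $\fn_\ell\subseteq R$ is generated by the entries of $\nu_\ell$. For square-free $D$, put $\fn_D=\prod_{\ell\mid D}\fn_\ell$.
\end{defn}

Let $M_0$ and $M$ be localized lattices of forms whose levels agree away from $\ell\ne p$ and are maximal and of type $\Gamma_0(\ell)$ at $\ell$. The two degeneracy maps and their traces give
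\[
i_\ell:M_0^2\hookrightarrow M,\qquad \tr_\ell:M\to M_0^2 .
\]
The space $M[1/p]$ is the direct sum of its old part $\im(i_\ell)$ and its new part $\ker(\tr_\ell)$. Let $e_\ell$ be the projector onto the new part, and put $M^{[\ell]}=\ker(\tr_\ell|_M)$.

By local--global compatibility \cite{Car86}, $\nu_\ell$ vanishes at each old eigensystem and is a non-zero nilpotent matrix at each new one. Thus
\begin{equation}\label{eq:easy}
\fn_\ell M_0=0,\qquad \fn_\ell M[1/p]=M^{[\ell]}[1/p],\qquad \fn_\ell M\subseteq M^{[\ell]}.
\end{equation}

\subsection{Congruence ideals}\label{subsec:eta}
Let $S_k(\Gamma,\cO)$ be the module of cusp forms whose expansion at $\infty$ has coefficients in $\cO$. Degeneracy maps and traces at primes other than $p$ preserve this integrality, because they respect the component of the special fibre containing $\infty$.

Take $\rb=\rb_f$, put $S=S_k(\Gamma_0(N),\cO)_\fm$, and let $S^{\mathrm{new}}=\bigcap_{q\mid N^-}S^{[q]}$. Let $\T$ be the algebra generated on $S$ by all the $T_n$, including those with $(n,Np)>1$. Let $\pi_f:\T\to\cO$ be the eigensystem of $f$. As in \cite{KO},
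\[
\eta_f(N)=\pi_f\big(\mathrm{Ann}_{\T}(\ker\pi_f)\big),
\]
and $\eta_f(N^+,N^-)$ is defined in the same way from the image of $\T$ in $\mathrm{End}(S^{\mathrm{new}})$.

\begin{thm}[Structure of the new lattice]\label{thm:structure}
Under the assumptions of Theorem \ref{thm:main}, we have $S^{\mathrm{new}}=\fn_{N^-}S$.
\end{thm}

\begin{proof}[Proof that Theorem \ref{thm:structure} implies Theorem \ref{thm:main}]
Let $e_f\in\T[1/p]$ be the projector onto $Ef$. Then $\eta_f(N)=\{c\in E:ce_f\in\T\}$. The pairing $(T,g)\mapsto a_1(Tg)$ is perfect between $\T$ and $S$. It is also perfect between the new quotient of $\T$ and the saturated submodule $S^{\mathrm{new}}$. Therefore
\begin{equation}\label{eq:proj}
e_fS=\eta_f(N)^{-1}f,\qquad e_fS^{\mathrm{new}}=\eta_f(N^+,N^-)^{-1}f .
\end{equation}
For $q\mid N^-$, the restriction $\rho_f|_{I_q}$ factors through $\Z_p(1)$, so $\pi_f(\fn_q)=(\lambda^{t_f(q)})$. Applying $e_f$ to $S^{\mathrm{new}}=\fn_{N^-}S$ gives \eqref{eq:main}.
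\end{proof}

The inclusion $\fn_{N^-}S\subseteq S^{\mathrm{new}}$ always holds by \eqref{eq:easy}. It gives the inequality in Remark \ref{rem:main}(3).

\subsection{Systems of Hecke modules}
Let $D$ be square-free and prime to $p$. A \textbf{$D$-system} is a family $M=(M_d)_{d\mid D}$ of $\T^\Sigma$-modules, finitely generated over $\cO$, with two linear maps $M_d\to M_{d/q}$ for each prime $q\mid d$. We write the pair as $\tr_q:M_d\to M_{d/q}^2$, and we require maps attached to distinct primes to commute. With the usual signs we get a complex, starting in degree $0$,
\[
M_D\longrightarrow\bigoplus_{q\mid D}M_{D/q}^2\longrightarrow\bigoplus_{qq'\mid D}M_{D/qq'}^4\longrightarrow\cdots .
\]
Write $M^{\mathrm{new}}$ for its $\rH^0$, and $h^i(M)$ for its $\rH^i$ when $i\ge1$.

\begin{defn}
A system $M$ is \textbf{Galois} if the Hecke action comes from $R$ and $\fn_qM_d=0$ for all $q\mid D/d$. In this case we put
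\[
h^0(M)=M^{\mathrm{new}}/\fn_DM_D .
\]
A Galois system is \textbf{good} if $h^i(M)=0$ for all $i\geq0$.
\end{defn}

\begin{lem}\label{lem:les}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $D$-systems.
\begin{enumerate}
\item The sequence
\[
h^i(M')\to h^i(M)\to h^i(M'')\to h^{i+1}(M')\to h^{i+1}(M)
\]
is exact for $i\geq1$, and also for $i=0$ if $M$ is Galois.
\item Among Galois systems, the good ones are closed under extensions, direct summands and cokernels of injections.
\item A Galois system is good if it has an injective, topologically nilpotent endomorphism with good cokernel.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the long exact cohomology sequence, because $\fn_DM_D\to\fn_DM''_D$ is surjective. It implies (2). In (3), the endomorphism is surjective on each finitely generated $\cO$-module $h^i(M)$, so $h^i(M)=0$.
\end{proof}

\subsection{The two computations}\label{subsec:two}
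Fix a prime power $s\geq5$ prime to $p$.

\subsubsection{The quaternionic computation}
For square-free $\Delta$ prime to $s$, let $B_\Delta$ be the quaternion algebra over $\Q$ of discriminant $\Delta$. We call $\Delta$ definite or indefinite according as $B_\Delta$ is. A \emph{level} is a compact open subgroup $U=\prod U_\ell\subset\widehat B_\Delta^\times$ whose component at $s$ lies in the subgroup of type $\Gamma_1(s)$. This condition rules out elliptic points and non-trivial finite stabilizers.

A prime $\ell$ is \emph{admissible} if $\ell\nmid p\Delta$ and $U_\ell$ is maximal. We then regard $U$ also as a level for $B_{\Delta\ell}$, maximal at $\ell$. For a product $d$ of distinct admissible primes, $U_0(d)\subseteq U$ is the subgroup of type $\Gamma_0(d)$.

If $\Delta$ is definite, put
\[
M^\Delta(d)=\rH^0(B_\Delta^\times\backslash\widehat B_\Delta^\times/U_0(d),\cO)_\fm .
\]
If $\Delta$ is indefinite, let $X^\Delta(d)$ be the compact Shimura curve or modular curve of level $U_0(d)$. We normalize its canonical model so that the Eichler--Shimura relation is the characteristic polynomial of $\rho(\mathrm{Frob}_\ell)$. Then $R[G_\Q]$ acts on the localized cohomology through its quotient $\mathrm{End}_R(\cV)$. As in \cite{Car94}, Morita equivalence defines a lattice $M^\Delta(d)$ by
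\[
\rH^1(X^\Delta(d)_{\overline\Q},\cO)_\fm=\cV\otimes_RM^\Delta(d).
\]

\begin{thm}[Quaternionic computation]\label{thm:quat}
Suppose that $\Delta$ is definite, or that $\Delta=1$ and $U$ is of type $\Gamma_0(a)\cap\Gamma_1(b)$. For every product $D$ of distinct admissible primes, the system $(M^\Delta(d))_{d\mid D}$ is good.
\end{thm}

\subsubsection{The coherent computation}
By a \emph{twist} of $\rb$ we mean, until the end of \S\ref{sec:coh}, a twist by a power of the mod $p$ cyclotomic character.

\begin{thm}[Coherent computation]\label{thm:coh}
Let $k\geq2$, let $N^-$ be square-free and prime to $psN^+$, and suppose that $p^3\nmid N^+$. If $p\mid N^+$, suppose also that every twist of $\rb$ is ramified at $p$. Then the system
\[
\big(S_k(\Gamma_0(N^+d)\cap\Gamma_1(s),\cO)_\fm\big)_{d\mid N^-}
\]
is good.
\end{thm}

\section{Quaternionic Hecke modules}\label{sec:quat}
In this section we prove Theorem \ref{thm:quat}. In a statement about one admissible prime, \emph{natural} means $R$-linear and compatible with the degeneracy maps and traces at the other admissible primes. Level structure at those primes is absorbed into $U$.

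\subsection{Bad reduction of Shimura curves}
We use Ihara's lemma only in the two classical cases.

\begin{lem}[Ihara's lemma]\label{lem:ihara}
For $(\Delta,U)$ as in Theorem \ref{thm:quat} and $\ell$ admissible, $i_\ell:M^\Delta(1)^2\to M^\Delta(\ell)$ has saturated image and $\tr_\ell$ is surjective.
\end{lem}
\begin{proof}
The two assertions are dual. Both follow from the fact that the kernel of $i_\ell$ modulo $\lambda$ is Eisenstein before localization. For $\Delta=1$ see \cite[\S4]{Rib84}. For definite $\Delta$, a pair in the kernel consists of $\mathrm{SL}_2(\Q_\ell)$-invariant functions. These factor through the reduced norm by strong approximation \cite[Lemma 2]{DT}.
\end{proof}

\begin{prop}\label{prop:PL}
Let $\ell$ be admissible.
\begin{enumerate}
\item If $\Delta$ is indefinite, then the image of $\nu_\ell$ on $\cV\otimes M^\Delta(\ell)$ is saturated and naturally isomorphic to $M^{\Delta\ell}(1)$.
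\item If $\Delta$ is definite, then there is a natural exact sequence
\[
0\to M^\Delta(1)^2\xrightarrow{i_\ell}M^\Delta(\ell)\xrightarrow{\beta}\cV\otimes M^{\Delta\ell}(1)\xrightarrow{\alpha}M^\Delta(\ell)^{[\ell]}\to0
\]
with $\beta\alpha=\nu_\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
This restates the geometry used in \cite[\S\S2--4]{Rib90}. Consider a proper regular semistable curve over $\Z_\ell^{\mathrm{ur}}$ with dual graph $\mathcal G$, and let $H$ be the first cohomology of its geometric generic fibre with coefficients in $\cO$. The Picard--Lefschetz formula \cite[Exp.~XV]{SGA} says that $\tau_\ell-1$ is, up to a unit, the composite
\[
H\twoheadrightarrow \rH_1(\mathcal G)\hookrightarrow\cO^{\text{edges}}\twoheadrightarrow \rH^1(\mathcal G)\hookrightarrow H .
\]
The last map has saturated image. If all components of the special fibre are rational, this image is the kernel of the first map. The maps commute with pull-back and trace when the level is changed away from $\ell$.

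In (1), $X^\Delta(\ell)$ has such a model, whose special fibre is two copies of $X^\Delta(1)$ crossing at the supersingular points \cite{DR,Buz97}. The edges form the double coset space of $B_{\Delta\ell}$ of level $U$. The module of functions on the vertices is Eisenstein. So the three middle terms all become $M^{\Delta\ell}(1)$ after localization.

In (2), the \v Cerednik--Drinfeld theorem \cite{BC} gives such a model of $X^{\Delta\ell}(1)$ with rational components. Its edges form the double coset space of $B_\Delta$ of level $U_0(\ell)$. Its vertices form two copies of the space of level $U$, and the endpoints of an edge are given by the degeneracy maps. Thus $\rH^1(\mathcal G)=\mathrm{coker}(i_\ell)$ and $\rH_1(\mathcal G)=\ker(\tr_\ell)$.
\end{proof}

\subsection{An auxiliary prime}
Choose an admissible prime $r\nmid D$, unramified in $\rb$, such that
\begin{equation}\label{eq:r}
r\equiv-1\pmod p,\qquad\rb(\mathrm{Frob}_r)\text{ is non-scalar of trace }0 ,
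\end{equation}
and add it to $\Sigma$. For odd $p$, apply Chebotarev's theorem to complex conjugation. For $p=2$, the image of $\rb$ has even order, since a group of odd order has no absolutely irreducible representation of degree two. Apply Chebotarev's theorem to an element of order two.

\begin{prop}\label{prop:pivot}
For any $(\Delta,U)$ for which $r$ is admissible, there are natural isomorphisms
\[
M^\Delta(r)^{[r]}\simeq M^{\Delta r}(1)\simeq e_rM^\Delta(r).
\]
\end{prop}
\begin{proof}
Let $\Phi$ be the image under $\rho$ of a Frobenius element at $r$. By \eqref{eq:r}, $\cV$ has a basis $v_1$, $v_2=\Phi v_1$. Let $P$ be any of the three lattices. At each eigensystem occurring in $P$, let $u$ be the eigenvalue of $\Phi$ on the line $\cV/\ker\nu_r$. The line $\ker\nu_r$ is then spanned by $v_2-uv_1$.

By \cite{Car86}, $u$ agrees, up to a sign and a power of $r$, with the Atkin--Lehner operator at $r$. So $uP\subseteq P$, and on $\cV\otimes P$ we have
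\[
\ker\nu_r=\{v_2\otimes x-v_1\otimes ux:x\in P\}.
\]
Hence the second coordinate and the map $x\mapsto\nu_r(v_1\otimes x)$ give natural isomorphisms
\begin{equation}\label{eq:kerim}
\ker(\nu_r|\cV\otimes P)\simeq P\simeq\nu_r(\cV\otimes P).
\end{equation}

Suppose that $\Delta$ is indefinite. By Proposition \ref{prop:PL}(1), $M^{\Delta r}(1)$ is isomorphic to $\nu_r(\cV\otimes M^\Delta(r))=\nu_r(\cV\otimes e_rM^\Delta(r))$. This submodule is saturated, so it also equals the kernel of $\nu_r$ on $\cV\otimes M^\Delta(r)^{[r]}$. Now apply \eqref{eq:kerim}.

Suppose that $\Delta$ is definite, and take $P=M^{\Delta r}(1)$. In Proposition \ref{prop:PL}(2), $\beta$ is injective on the new part. So $\im\nu_r\simeq M^\Delta(r)^{[r]}$ and $\ker\nu_r=\im\beta\simeq e_rM^\Delta(r)$. Apply \eqref{eq:kerim} again.
\end{proof}

Put $L^\Delta(d)=M^{\Delta r}(d)$. These modules satisfy a version of both parts of Proposition \ref{prop:PL}, whether $\Delta$ is definite or not.

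\begin{prop}\label{prop:both}
Let $q\neq r$ be admissible, and write $L_0=L^\Delta(1)$, $L=L^\Delta(q)$ and $L'=L^{\Delta q}(1)$.
\begin{enumerate}
\item The $R$-modules $\nu_q(\cV\otimes L)$ and $L'$ are isomorphic.
\item There is a natural exact sequence
\[
0\to L_0^2\xrightarrow{i_q}L\xrightarrow{\beta}\cV\otimes L'\xrightarrow{\alpha}L^{[q]}\to0
\]
with $\beta\alpha=\nu_q$.
\item The map $\tr_q:L\to L_0^2$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\Delta r$ is definite. Then (2) and (3) are Proposition \ref{prop:PL}(2) and Lemma \ref{lem:ihara}. For (1), apply $e_r$ to the isomorphism $\nu_q(\cV\otimes M^\Delta(qr))\simeq M^{\Delta q}(r)$ and use Proposition \ref{prop:pivot}.

Suppose that $\Delta$ is definite. Then (1) is Proposition \ref{prop:PL}(1) for $\Delta r$. Part (3) follows by applying $e_r$ to the surjection $\tr_q:M^\Delta(qr)\to M^\Delta(r)^2$.

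For (2), take the sequence of Proposition \ref{prop:PL}(2) at $q$ for the levels $U_0(r)$ and $U$, and break it into two short exact sequences. By Lemma \ref{lem:ihara}, $\tr_r$ is surjective on their first terms, which are $M^\Delta(r)^2$ and a quotient of $M^\Delta(qr)$. The snake lemma shows that the kernels of $\tr_r$ form an exact sequence. By Proposition \ref{prop:pivot}, it is the required one.
\end{proof}

\subsection{One prime}
\begin{prop}\label{prop:one}
In the notation of Proposition \ref{prop:both}, $L^{[q]}=\fn_qL$.
\end{prop}
\begin{proof}
On $L$ and $L'$ we can write $\nu_q=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$, with $\nu_q^2=0$ and $\fn_q=(a,b,c)$. Proposition \ref{prop:both}(1) gives a surjection $(\gamma_1,\gamma_2):L^2\to L'$ that kills the image of $\nu_q$. That is,
\[
a\gamma_1+c\gamma_2=0,\qquad b\gamma_1-a\gamma_2=0 .
\]
Define $\gamma:L\to\cV\otimes L'=L'\oplus L'$ by $\gamma x=(\gamma_2x,-\gamma_1x)$. The two relations give $\nu_q\gamma=0$ and
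\begin{align*}
\nu_q(\gamma_1x,0)&=-c\,\gamma x,&\nu_q(\gamma_2x,0)&=a\,\gamma x,\\
\nu_q(0,\gamma_1x)&=a\,\gamma x,&\nu_q(0,\gamma_2x)&=b\,\gamma x .
\end{align*}
Hence $\nu_q(\cV\otimes L')=\fn_q\gamma(L)$.

The map $\beta$ is injective on $L^{[q]}$, because its kernel is old. So $\ker\nu_q=\ker\alpha=\beta(L)$, and therefore $\gamma(L)\subseteq\beta(L)$. It follows that
\[
\beta(L^{[q]})=\nu_q(\cV\otimes L')=\fn_q\gamma(L)\subseteq\beta(\fn_qL).
\]
Since $\fn_qL\subseteq L^{[q]}$ and $\beta$ is injective on $L^{[q]}$, the two submodules are equal.
\end{proof}

\subsection{Several primes}
\begin{prop}\label{prop:many}
For any $(\Delta,U)$ such that $Dr$ is a product of distinct admissible primes, the system $(L^\Delta(d))_{d\mid D}$ is good.
\end{prop}
\begin{proof}
We use induction on the number of prime factors of $D$, for all $(\Delta,U)$ at once. The case $D=1$ is trivial. Write $D=D'q$, and regard $L_0$, $L$ and $L'$ as $D'$-systems. They are good by induction. By Proposition \ref{prop:both}(2) and two applications of Lemma \ref{lem:les}(2), the $D'$-system $L^{[q]}$ is good.

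By Proposition \ref{prop:both}(3), the complex of our $D$-system is quasi-isomorphic to that of $L^{[q]}$. So it has no higher cohomology. By Proposition \ref{prop:one}, its $\rH^0$ is
\[
\fn_{D'}L^\Delta(D)^{[q]}=\fn_{D'}\fn_qL^\Delta(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quat}]
Consider the $D$-systems $M_0=(M^\Delta(d))_d$ and $M=(M^\Delta(dr))_d$. Both $M^{[r]}$ and $e_rM$ are good by Propositions \ref{prop:pivot} and \ref{prop:many}. So is the cokernel of the inclusion $M^{[r]}\subseteq e_rM$. By Lemma \ref{lem:ihara},
\[
e_rM/M^{[r]}\simeq M/(i_r(M_0^2)+M^{[r]})\simeq M_0^2/(\tr_r\circ\, i_r)M_0^2 .
\]
The endomorphism $\tr_r\circ\, i_r$ is injective. Its entries are unit multiples of $r+1$ and $T_r$, so it is topologically nilpotent by \eqref{eq:r}. Lemma \ref{lem:les}(3) shows that $M_0^2$ is good, and hence so is $M_0$.
\end{proof}

\section{Modular forms modulo $p$}\label{sec:coh}
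In this section we prove Theorem \ref{thm:coh}. Let $N_0$ be the prime-to-$p$ part of $N^+$. All objects below depend on $d\mid N^-$ through $\Gamma=\Gamma_0(N_0d)\cap\Gamma_1(s)$, and their cohomology groups form $N^-$-systems under the trace maps. We suppress $d$ from the notation. We also extend scalars to $\cO$, $\F$ or $\overline\F$ without comment, as this commutes with the $h^i$.

\subsection{Preliminaries}
The sheaves and maps used below are functorial for isogenies of degree prime to $p$, up to powers of the degree coming from the Kodaira--Spencer isomorphism and the Weil pairing. Such factors replace $\rb$ by a twist and rescale the traces by units. They change neither the $\fn_q$ nor the $h^i$. We therefore treat all twists of $\rb$ simultaneously and omit them from the notation.

Let $X$ be the compact modular curve of level $\Gamma$ over $\F_p$, with Hodge bundle $\omega$ and supersingular locus $X^{ss}$. Put
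\[
\cS_j=\rH^0(X,\omega^j)_\fm,\qquad\cH_j=\rH^1(X,\omega^j)_\fm,\qquad\cW_j=\rH^0(X^{ss},\omega^j)_\fm .
\]
We have $\omega^2\simeq\Omega_X(\text{cusps})$, and the contributions of cusps and of constants vanish at $\fm$. Thus $\cS_j=0$ for $j\le0$. For $j\ge2$ we have $\cH_j=0$ and $\cS_j=S_j(\Gamma,\cO)_\fm/\lambda$.

We use two known results on Galois representations.
\begin{itemize}
\item[(A)] (Deligne and Fontaine; \cite[Theorems 2.5 and 2.6]{Edi}.) Let $2\le j\le p+1$. If $\rb|_{G_{\Q_p}}$ is reducible over $\overline\F$, then $T_p$ is bijective on $\cS_j$. Otherwise it is nilpotent.
\item[(B)] (\cite{Edi}, and \cite{Wie} for all $p$.) The Galois representation of a Katz eigenform of weight one and level prime to $p$ is unramified at $p$.
\end{itemize}
By (B) and Serre duality, $\cS_1=\cH_1=0$ if all twists of $\rb$ are ramified at $p$.

Let $\pi:\Ig\to X$ be the Igusa curve. It is obtained by extracting a $(p-1)$-th root $\mathsf a$ of the Hasse invariant, and $\mathsf a$ is a section of $\omega$ with a simple zero at each supersingular point. Hence
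\begin{equation}\label{eq:igusa}
\pi_*\cO_{\Ig}=\bigoplus_{i=0}^{p-2}\omega^{-i},\quad
\rH^1(\Ig,\cO_{\Ig})_\fm=\bigoplus_{j=2}^p\cH_{2-j},\quad
\rH^0(\Ig,\Omega)_\fm=\bigoplus_{j=2}^p\cS_j .
\end{equation}
The Cartier operator acts on the last space as $T_p$ \cite[\S5]{Gro}.

\begin{lem}\label{lem:ss}
The system $\cW_j$ is good for every $j\in\Z$. For $j\ge2$ and $i\ge0$, multiplication by the Hasse invariant induces a surjection $h^i(\cS_j)\to h^i(\cS_{j+p-1})$.
\end{lem}
\begin{proof}
Take $\Delta=p$. Let $U$ be of type $\Gamma$ away from $p$, and let $U_p$ be the group of principal units. By \cite{Ser}, $\cW_j$ is an eigenspace of $\F_{p^2}^\times$ on the reduction of the corresponding quaternionic system. It is good by Theorem \ref{thm:quat} and Lemma \ref{lem:les}(2). The second assertion follows from the exact sequence $0\to\cS_j\to\cS_{j+p-1}\to\cW_{j+p-1}\to0$.
\end{proof}

\subsection{Level prime to $p$}
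\begin{lem}\label{lem:ord}
Suppose that $\rb|_{G_{\Q_p}}$ is reducible over $\overline\F$. There is an exact sequence of systems $0\to\cH'\to M\to\cS'\to0$ in which $M$ is good, $\cH'$ is a direct sum of systems $\cH_{2-j}$ with $2\le j\le p$, and $\cS'$ has $\bigoplus_{j=2}^p\cS_j$ as a direct summand.
\end{lem}
\begin{proof}
Let $e$ be the idempotent of the trivial character of $\F_p^\times$, which acts by diamond operators. Writing $J$ for Jacobians, consider
\[
G=J(\Gamma)[p^\infty]\times(1-e)J(\Gamma\cap\Gamma_1(p))[p^\infty].
\]
Over $\Z_p[\zeta_p]$ the curve of level $\Gamma\cap\Gamma_1(p)$ is semistable. Its special fibre consists of two Igusa curves, whose Hecke actions differ by twists \cite[\S7]{Gro}. The diamond operators act trivially on the dual graph. So $G$ has good reduction, with special fibre $J(\Ig)[p^\infty]\times(1-e)J(\Ig)[p^\infty]$.

By (A) and \eqref{eq:igusa}, the Cartier operator is bijective on the differentials localized at $\fm$, so the summand $G_\fm$ is ordinary. Let $M$ be its Tate module tensored with $\overline\F$. It is good by Theorem \ref{thm:quat} for $\Delta=1$.

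Now take the connected--\'etale sequence. After tensoring with $\overline\F$, the Tate module of the multiplicative part is the Lie algebra of the special fibre, which is $\rH^1$ of the structure sheaf. The Tate module of the \'etale part is identified with $\rH^0(\Omega)$ by $d\log$. Both identifications carry pull-backs and norms to pull-backs and traces. The lemma follows from \eqref{eq:igusa}.
\end{proof}

\begin{lem}\label{lem:nonord}
Suppose that $\rb|_{G_{\Q_p}}$ is absolutely irreducible. Then $\cS_2\simeq\cS_{p+1}$, and for $j\geq3$ there is an exact sequence of systems
\[
0\to\cS_{j-2}\to\cS_{p(j-2)}\to\cS_{p(j-2)+2}\xrightarrow{C}\cS_j\to0 ,
\]
where $C(\sum a_n\qq^n)=\sum a_{pn}\qq^n$.
\end{lem}
\begin{proof}
The space $\cS_{p+1}$ consists of differentials with at most simple poles along $X^{ss}$, and $T_p$ is the Cartier operator. This operator is bijective on residues, hence on $\cS_{p+1}/\cS_2$. By (A), the quotient is zero.

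Let $F$ be the Frobenius of $X$. Tensor the exact Cartier sequence
\[
0\to\cO_X\to F_*\cO_X\xrightarrow{d}F_*\Omega_X(\text{cusps})\xrightarrow{C}\Omega_X(\text{cusps})\to0
\]
with $\omega^{j-2}$. Since $\cH_1=0$ by (B), we have $\cH_{j-2}=\cH_{p(j-2)}=0$. So the sequence of localized global sections is exact.
\end{proof}

\begin{prop}\label{prop:modp}
The system $\cS_j$ is good for every $j\ge2$.
\end{prop}
\begin{proof}
We prove $h^i(\cS_j)=0$ for all $j\ge2$ by descending induction on $i\ge0$. It holds when $i$ exceeds the number of primes dividing $N^-$. Assume it in all degrees greater than $i$. By Lemma \ref{lem:ss}, it suffices to treat $2\le j\le p$.

Suppose first that $\rb|_{G_{\Q_p}}$ is reducible over $\overline\F$. For $2\le j\le p$, the square of the Hasse invariant gives an exact sequence
\[
0\to\cS_{2p-j}\to\rH^0(X,\omega^{2p-j}/\omega^{2-j})_\fm\to\cH_{2-j}\to0 .
\]
The middle term is an extension of $\cW_{2p-j}$ by $\cW_{p+1-j}$, so its $h^{i+1}$ vanishes. Hence $h^{i+1}(\cH_{2-j})$ injects into $h^{i+2}(\cS_{2p-j})=0$. By Lemma \ref{lem:ord}, $h^i(\cS')$ injects into $h^{i+1}(\cH')=0$, as required.

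In the other case, by Lemma \ref{lem:nonord} it suffices to treat $3\le j\le p+1$. The kernel of $C$ is $\cS_{p(j-2)}/\cS_{j-2}$. Its $h^{i+1}$ vanishes by induction, using $\cS_1=0$ if $j=3$. Together with Lemma \ref{lem:ss}, this shows that both maps
\[
h^i(\cS_j)\to h^i(\cS_{p(j-2)+2})\xrightarrow{C}h^i(\cS_j)
\]
are surjective. Their composite is $T_p$, which is nilpotent by (A). So $h^i(\cS_j)=0$.
\end{proof}

By Lemma \ref{lem:les}(3) applied to $\lambda$, this proves Theorem \ref{thm:coh} when $p\nmid N^+$.

\subsection{Level divisible by $p$}
Assume now that all twists of $\rb$ are ramified at $p$. Then
\begin{equation}\label{eq:nowt1}
\cS_j=0\quad\text{for all }j\le1 .
\end{equation}

\subsubsection{The integral model}
Let $\cY/\Z_p$ be the compactified moduli scheme of elliptic curves $A'$ with a $\Gamma$-structure and a Drinfeld point $P$ of order $p$. Put $A=A'/\langle P\rangle$, and let $\varphi:A\to A'$ be the dual of the quotient map. By \cite[Chapters 5 and 13]{KM}, $\cY$ is regular and
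\[
\mathrm{div}(p)=\Ig+(p-1)Z .
\]
Here $Z$ is the divisor $P=0$, identified with $X$ through $A'$, and $\Ig$ is the Igusa curve for $A$. They cross transversally at the supersingular points. Thus
\begin{equation}\label{eq:restr}
\omega_A|_Z=\omega^p,\quad\cO_\cY(Z)|_Z=\omega^{-1},\quad\omega_A|_{\Ig}=\omega,\quad\cO_\cY(Z)|_{\Ig}\simeq\omega .
\end{equation}

By Cartier duality, $P$ defines a homomorphism $\ker\varphi\to\mu_p$, which is an isomorphism off $Z$. Pushing out the $(\ker\varphi)$-torsor $\varphi^{-1}(P)$ gives a $\mu_p$-torsor $\cT$ away from the cusps. We extend it to a finite flat cover of $\cY$ as follows. Near the cusps meeting $Z$ the torsor is canonically trivial, and we extend it trivially. Near the other cusps it is obtained by extracting a $p$-th root of a local parameter, and we take the normalization.

Let $\cA$ be the direct image of $\cO_\cT$ on $\cY$. It is a vector bundle with $\cO_\cY$ as a direct summand. Put
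\[
\cL_n=\cA\otimes\omega_A^k(nZ),\qquad \Lambda=\bigcup_n\rH^0(\cY,\cL_n)_\fm .
\]

The generic fibre of $\cT$ classifies symplectic isomorphisms $\mu_p\times\Z/p\simeq A[p]$. So the quotients of $\cT$ and $\cY$ by $\F_p^\times$ are, generically, the curves of levels $\Gamma\cap\Gamma_0(p^2)$ and $\Gamma\cap\Gamma_0(p)$.

Over the ordinary part of $\Ig$, the isogeny $\varphi$ is Frobenius, and $\cT$ classifies a point $Q\in A$ of order $p$ with $\varphi(Q)=P$. Passing to $A/\langle Q\rangle$ identifies this cover with the Frobenius map of the ordinary Igusa curve. In particular it is reduced and irreducible, and it contains the cusp $\infty$. By the $\qq$-expansion principle, $\Lambda$ is the lattice of forms with integral expansion at $\infty$.

The systems of Theorem \ref{thm:coh} with $\ord_pN^+=1$ or $2$ are therefore direct summands of $\Lambda$. It remains to prove that $\Lambda$ is good.

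\subsubsection{The two components}
\begin{lem}\label{lem:components}
\begin{enumerate}
\item The bundle $\cL_n|_Z$ is a direct sum of twists of $\omega^{kp-n}$.
\item For $m\geq p+1$, we have $\rH^1(\Ig,\cA\otimes\omega^m)=0$, and $\rH^0(\Ig,\cA\otimes\omega^m)_\fm$ has a finite filtration with good graded pieces.
\end{enumerate}
\end{lem}
\begin{proof}
On $Z$ we have $P=0$, so $\cT|_Z=\mu_p\times Z$ canonically. Isogenies act on $\mu_p$ through their degree in $\F_p^\times$, and the coordinate ring of $\mu_p$ is a sum of characters of this group. Now (1) follows from \eqref{eq:restr}.

For (2), let $x$ be a parameter at a supersingular point of $\Ig$, and write the torsor there as $t^p=g$ with $g\in\overline\F[[x]]^\times$. The form $dg/g$ is canonically attached to the torsor. It equals $d\qq/\qq$ on the Tate curve with parameter $\qq$, so it is the image of $\mathsf a^2$ in $\Omega_{\Ig}(\text{cusps})$. It therefore vanishes to order $2+(p-2)=p$.

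Hence $g=h^p+x^{p+1}w$ with $h,w\in\overline\F[[x]]^\times$. In the normalization $\overline\F[[x^{1/p}]]$ of the completed local ring of $\cT|_{\Ig}$, the elements $x$ and $t-h$ have valuations $p$ and $p+1$. The value semigroup of that local ring is thus generated by $p$ and $p+1$, and it contains every integer $\ge p(p-1)$. We obtain inclusions of sheaves on $\Ig$,
\[
F_*\omega^{pm-p(p-1)}\subseteq\cA\otimes\omega^m\subseteq F_*\omega^{pm},
\]
whose composite is multiplication by $\mathsf a^{p(p-1)}$.

Since $pm-p(p-1)\ge2p$, \eqref{eq:igusa} shows that the first sheaf has no $\rH^1$ and that its localized sections form a sum of systems $\cS_j$ with $j\ge2$. The quotient of the second sheaf by the first is filtered by order of vanishing, with graded pieces of the form $\omega^j|_{X^{ss}}$. Proposition \ref{prop:modp} and Lemma \ref{lem:ss} now give (2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:coh}]
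Take $n=kp-2$. For $n'>n$ we have $\rH^0(Z,\cL_{n'})_\fm=0$, by Lemma \ref{lem:components}(1) and \eqref{eq:nowt1}. Hence $\Lambda=\rH^0(\cY,\cL_n)_\fm$. Consider the filtration
\[
\cL_n\supset\cL_{n-1}\supset\dots\supset\cL_{n-p+1}\supset\cL_{n-p+1}(-\Ig)=p\cL_n .
\]
Its first $p-1$ graded pieces are sums of twists of $\omega^2,\dots,\omega^p$ on $Z$. The last is $\cA\otimes\omega^m$ on $\Ig$, where $m=(k-1)(p+1)\ge p+1$. None of them has an $\rH^1$. So $\Lambda/\lambda\Lambda$ is filtered by their localized spaces of sections. It is good by Proposition \ref{prop:modp} and Lemma \ref{lem:components}(2). By Lemma \ref{lem:les}(3), $\Lambda$ is good.
\end{proof}

\section{Removal of the auxiliary level}\label{sec:descent}
In this section we prove Theorem \ref{thm:structure}. By \eqref{eq:easy}, $\fn_{N^-}S$ has finite index in the saturated submodule $S^{\mathrm{new}}$. So we must prove that
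\begin{equation}\label{eq:tf}
S/\fn_{N^-}S\text{ is torsion-free.}
\end{equation}
This property of an $R$-module passes to direct sums and direct summands.

The hypothesis at $p$ in Theorem \ref{thm:coh} is satisfied. For $p=2$ it is condition (3) of Theorem \ref{thm:main}. For odd $p$ it is automatic: $k$ is even, so the determinant of each twist of $\rb$ is an odd power of the cyclotomic character. Thus the analogue of \eqref{eq:tf} holds for
\[
S(s)=S_k(\Gamma_0(N)\cap\Gamma_1(s),\cO)_\fm
\]
whenever $s\geq5$ is a prime power prime to $pN^-$.

\subsection{The general case}
If $p\geq5$, choose a prime $s\nmid 6Np$ with $s\not\equiv\pm1\pmod p$. The index $s^2-1$ is prime to $p$, so the trace makes $S$ a direct summand of $S(s)$.

Let $p=2$ or $3$, and put $K=\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ respectively. Suppose that some prime $s\nmid 6N$ is inert in $K$ and has $a_s(f)\in\cO^\times$. Such auxiliary primes are used in \cite{DT,Buz00}. The group $(\Z/s)^\times/\{\pm1\}$ has order prime to $p$, so $S_k(\Gamma_0(Ns),\cO)_\fm$ is a direct summand of $S(s)$. Since $p\mid s+1$ and $T_s$ is invertible on $S$, the map $\tr_s\circ\, i_s$ is an automorphism of $S^2$. Hence $S^2$ is a direct summand of $S_k(\Gamma_0(Ns),\cO)_\fm$, and \eqref{eq:tf} follows.

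\subsection{The exceptional dihedral case}
It remains to treat $p\in\{2,3\}$ when no such $s$ exists. Then the trace of $\rb$ vanishes outside $G_K$, so $\rb(G_K)$ does not span the matrix algebra. After enlarging $\F$, we have $\rb|_{G_K}=\chi\oplus\chi^c$, where $\chi$ differs from its conjugate $\chi^c$.

The ray class groups of $K$ of $p$-power conductor are $p$-groups, whereas $\chi/\chi^c$ has order prime to $p$. So $\chi/\chi^c$ is ramified above some prime $\ell\neq p$. As $\rb(I_\ell)$ is not unipotent, $\ell^2$ divides $N^+$.

\subsubsection{The prime $\ell$ is inert in $K$}
Let $s$ be the $\ell$-part of $N$. If $\ell=2$, then $p=3=\#\F_4^\times$, so $\chi$ is wildly ramified and $8\mid s$. Thus $s\geq5$ in all cases. The order of $(\Z/s)^\times/\{\pm1\}$ is prime to $p$, so $S$ is a direct summand of $S(s)$.

\subsubsection{The prime $\ell$ splits in $K$}
Now $\ell\geq5$. The two characters in $\rb|_{G_{\Q_\ell}}$ are distinct on the kernel of $I_\ell\to\Z_p(1)$, which has order prime to $p$. So every deformation of $\rb|_{G_{\Q_\ell}}$ is a sum of two characters.

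Write $\rb|_{I_\ell}=\overline\psi\oplus\overline\psi{}^{-1}$, and regard $\overline\psi$ as a Dirichlet character of $\ell$-power conductor $s$. Since $\overline\psi{}^2\ne1$, all lifts of $\overline\psi$ and $\overline\psi{}^2$ have conductor $s$. In particular the $\ell$-part of $N$ is $s^2$. Let $S'$ be the localization of $S_k(\Gamma_0(N/s)\cap\Gamma_1(s),\cO)$ at $\rb\otimes\overline\psi{}^{-1}$, and let $\T'$ be its full Hecke algebra. Theorem \ref{thm:coh} gives the analogue of \eqref{eq:tf} for $S'$.

The splitting of $\rho|_{G_{\Q_\ell}}$ gives a character $\Psi:(\Z/s)^\times\to\T^\times$ lifting $\overline\psi$. For each Dirichlet character $\psi$ modulo $s$ lifting $\overline\psi$, twisting by $\psi$ maps the part of $S'[1/p]$ with nebentypus $\psi^{-2}$ isomorphically onto the part of $S[1/p]$ where $\Psi=\psi$. Every nebentypus occurring in $S'$ is even, so it equals $\psi^{-2}$ for exactly $\kappa$ such characters $\psi$. Here $\kappa=1$ if $p=3$ and $\kappa=2$ if $p=2$. Thus $\mathrm{rank}\,\T=\kappa\cdot\mathrm{rank}\,\T'$.

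Both $\T$ and $\T'$ are generated by the $T_n$ with $\ell\nmid n$. Indeed, $U_\ell=0$ on $S$. On $S'$, the operator $U_\ell$ is the Frobenius eigenvalue on the unramified summand at $\ell$, which lies in the image of the deformation ring. Twisting gives a homomorphism
\[
\T'\to\T,\qquad T_n\mapsto\Psi(n)^{-1}T_n,\qquad\langle n\rangle\mapsto\Psi(n)^{-2}.
\]
The algebra $\T$ is generated over $\T'$ by $\Psi(\delta)$, where $\delta$ generates the $p$-part of $(\Z/s)^\times$. The element $\Psi(\delta)^2$ comes from $\T'$, and so does $\Psi(\delta)$ if $p=3$. Hence $\T$ has $\kappa$ generators as a $\T'$-module. By comparing ranks, it is free of rank $\kappa$.

Taking $\cO$-duals gives $S\simeq (S')^{\kappa}$ as $\T'$-modules. The two Galois representations over $\T$ differ by $\Psi$, which is unramified at the primes dividing $N^-$. So their monodromy ideals agree in $\T$, and \eqref{eq:tf} follows. This completes the proofs of Theorems \ref{thm:structure} and \ref{thm:main}.\qed

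\section{Necessity of the assumptions}\label{sec:examples}
The examples have weight two. The numerical data can be found in \cite{LMFDB}.

\subsection{Condition (1)}
Take the unique newform $f$ of level $33$, with $p=N^-=3$. It is congruent modulo $3$ to the newform of level $11$, so $\ord_3\eta_f(33)\geq1$. It spans the $3$-new subspace, so $\eta_f(11,3)=(1)$. Finally $t_f(3)=0$, because $\det\rb_f$ is ramified at $3$. So \eqref{eq:main} fails.

\subsection{Condition (2)}
Take $N=N^-=26$ and $p=7$. There are no oldforms, so the two congruence ideals agree. One isogeny class of conductor $26$ consists of two $7$-isogenous curves, with minimal discriminants $-2^7\cdot13$ and $-2\cdot13^7$. For this class $t_f(2)+t_f(13)=1$ for every stable lattice. So \eqref{eq:main} fails for every choice of lattice.

\subsection{Condition (3)}
The proof above breaks down at \eqref{eq:nowt1} when $\rb$ comes from weight one. In that case the formula itself can fail.

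\begin{prop}
Let $f$ be the newform of level $372=4\cdot3\cdot31$ attached to the elliptic curve $Y^2=X^3+X^2-2X+9$. Take $p=2$ and $N^-=3$. Then $\rb_f$ is absolutely irreducible and
\[
t_f(3)=2,\qquad\ord_2\eta_f(372)\le4,\qquad\ord_2\eta_f(124,3)\geq3 .
\]
In particular \eqref{eq:main} is false for $f$.
\end{prop}
\begin{proof}
The cubic has discriminant $-3^4\cdot31$ and is irreducible modulo $2$. So $t_f(3)=2$, the image of $\rb_f$ is $\mathrm{GL}_2(\F_2)$, and $\rb_f$ is unramified at $2$ with Frobenius of order three. In particular no newform of level $62$ or $186$ occurs in $S$.

The table lists eigenvalues of $f$, of the irrational newform $g$ of level $372$, and of the two Galois orbits $\phi_\pm$ of newforms of level $93$. Here $y^2=3y+2$, $x^3=4x-1$ and $z^2=-3z-1$.
\[
\begin{array}{c|c|c|c|c}
\ell&f&g&\phi_+&\phi_-\\\hline
3&1&-1&1&-1\\
5&-3&y&-x^2-x+2&-2z-5\\
7&-5&y-2&-x^2-x+4&2z+1\\
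11&2&4-2y&2x^2-6&2z\\
13&-4&6-2y&2x^2-4&2z+2\\
17&-4&4&2x^2+2x-6&-4z-8\\
19&-5&y-2&-x^2+3x+4&-2z-7\\
23&4&4&-2x-2&-2z-2\\
29&10&2y&-4x^2-2x+8&2z+4\\
31&-1&-1&-1&-1
\end{array}
\]
The remaining newforms of levels $31$, $124$ and $372$ are as follows.
\begin{itemize}
\item Those of level $31$ have $a_5=1$ and $a_7+a_{13}=-3$.
\item The two of level $124$ have $(a_5,a_7)=(-3,-1)$ and $(1,3)$.
\item Of the three others of level $372$, one has $a_3=-1$ and one has $(a_5,a_7,a_{13})=(3,-1,2)$. The third has $a_5=-2$, so it does not occur in $S$.
\end{itemize}
Therefore, on $S$,
\[
(U_3+1)(T_7-T_5-2)(T_{13}+T_7-2T_5+5)=-16\,e_f ,
\]
which gives $\ord_2\eta_f(372)\le4$.

For the lower bound, embed $y$ in $\Z_2$ with $y\equiv5\pmod8$. Define $h_\pm$ by deleting the coefficients of even index from $\phi_\pm$ and applying to the others the linear forms $(1,x,x^2)\mapsto(1,1,0)$ and $(1,z)\mapsto(1,1)$. These are integral $3$-new forms of level $372$. Both $f-h_+$ and $g-h_-$ are eigenvectors of the Atkin--Lehner involutions $w_3$ and $w_{31}$. The table gives
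\[
f-h_+\equiv g-h_-\equiv4(\qq^5+\qq^{15}+\qq^{19}+\qq^{25}+\qq^{29})\pmod{8,\ \qq^{33}} .
\]

Suppose that the reduction of a form in $S_2(\Gamma_0(372),\Z_2)$ is fixed by $w_3$ and $w_{31}$ and vanishes to order greater than $32$. Its norm to $\Gamma_0(4)$ has weight $256$ and vanishes to order greater than $4\cdot32=256\cdot6/12$. By Sturm's bound \cite{Stu}, the reduction is zero.

Applying this twice to each of $f-h_+$ and $g-h_-$ shows that both are divisible by $4$. Applying it to the difference of the two quotients shows that $(f-h_+-g+h_-)/8$ is integral. This form is $3$-new, and its projection to $f$ is $f/8$. By \eqref{eq:proj}, $\ord_2\eta_f(124,3)\geq3$.
\end{proof}

\end{document}
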